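\documentclass[11pt]{article}

\usepackage{microtype}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\inv}{inv}
\newcommand{\lng}{\mathrm{long}}
\newcommand{\sht}{\mathrm{short}}

\title{The Distance between Piecewise-Linear\\Bivariate Functions, without the Overlay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $f$ and $g$ be piecewise linear over two unrelated triangulations
  of a planar domain, each having $n$ triangles.  Moroz and Aronov
  proved that $\iint fg$, and with it $\|f-g\|_2$, can be obtained in
  $\O(n\log^4 n)$ arithmetic operations.  We give a short proof of their
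  theorem that relies only on fast multiplication and division of
  polynomials.  A suitable choice of antiderivative makes the crossings
  between the triangulations contribute nothing, and what remains are
  prefix sums.  The proof needs no general position assumption, and it
  lowers the bound to $\O(n\log^3 n)$.
\end{abstract}

\section{Introduction and problem statement}

Two triangulations of size $n$ may cross $\Theta(n^2)$ times.  It is
therefore surprising that the product of two functions, one linear over
each triangle of the first and the other over each triangle of the
second, can be integrated exactly in near-linear time.  Moroz and
Aronov~\cite{MA11} achieved this by bringing together geometric
decompositions and computer algebra.  In this paper we show that very
little geometry is needed: it is enough to halve vertical slabs, to
sort, and to do binary search.

\paragraph*{Background and previous work}

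The question arose in the work of Agarwal et al.~\cite{terrains} on
comparing polyhedral terrains.  The solution in~\cite{MA11} begins with
an inclusion--exclusion formula for integrals over convex polygons,
which turns $\iint fg$ into a sum over the vertices of the overlay of
the two triangulations.  Original vertices are handled by planar point
location.  Crossings are grouped by the bipartite clique decomposition
of Chazelle, Edelsbrunner, Guibas, and Sharir~\cite{CEGS}, and each
group is summed by multi-point evaluation.  The cost is
$\O(n\log^4 n)$ if polynomials are multiplied in $\O(n\log n)$
operations; the journal version~\cite{MA16} states the bound as
$\O(n\log^4 n\log\log n)$.  We know of no different proof or better
bound.  For the $L_1$-distance, a subquadratic algorithm was found more
recently~\cite{L1}.

Our proof dispenses with the overlay, the formula for convex polygons,
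point location, and the clique decomposition.  It does borrow three
ideas.  From~\cite{MA11} we take the integral over a triangle bounded by
two given lines and a vertical one, and the key observation that its
denominator involves only a difference of slopes, so that univariate
polynomial arithmetic applies (as it does to Cauchy
matrices~\cite{Ger}).  Separating long from short objects in a slab, and
ranking endpoints among the long ones, is familiar from red--blue
intersection counting~\cite{CEGS,PS}.  Finally,
Lemma~\ref{lem:prefix} adapts the accumulating remainder tree of Costa,
Gerbicz, and Harvey~\cite{CGH} to sums of fractions whose poles may
coincide.  We use no result of these papers; everything we need from
them is proved below.

\paragraph*{Problem statement and results}

We count arithmetic operations and comparisons on real numbers.  Let
$\M(n)$ bound the cost of multiplying two univariate polynomials of
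degree at most $n$.  One may take $\M(n)=\O(n\log n)$, as is done
in~\cite{MA11}, when the roots of unity for the fast Fourier transform
are available, and $\M(n)=\O(n\log n\log\log n)$ without
them~\cite[ch.~8]{GG}.  Division with remainder of polynomials of degree
at most $n$ costs $\O(\M(n))$~\cite[ch.~9]{GG}.  As usual, $\M(n)/n$ is
nondecreasing and $\M(2n)=\O(\M(n))$.  ``Linear'' means of degree at
most one.

\begin{Theorem}
  \label{thm:product}
  Let $f$ and $g$ be piecewise linear with respect to two triangulations
  of a domain $M\subset\R^2$, each consisting of $n$ triangles.  Then
  $\O(\M(n)\log^2 n)$ operations suffice to compute $\iint_M fg$.
\end{Theorem}

This is $\O(n\log^3 n)$ in the model of~\cite{MA11}, and it is within
$\O(n\log^4 n)$ for either choice of $\M$.  The domain may have holes,
edges may be vertical or parallel, and the two triangulations may share
vertices or have overlapping edges.  Since $\iint f^2$ and $\iint g^2$
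can be summed triangle by triangle in $\O(n)$ operations, the identity
$\|f-g\|_2^2=\iint f^2-2\iint fg+\iint g^2$ gives:

\begin{Theorem}
  \label{thm:distance}
  For $f$ and $g$ as above, $\O(\M(n)\log^2 n)$ operations and one
  square root suffice to compute $\|f-g\|_2$.
\end{Theorem}

In section~\ref{sec:lines} we integrate over the region above one line
and below another, by a formula that holds whether or not the lines
cross.  In section~\ref{sec:slab} we use it to reduce the case in which
one function has no vertex inside a slab to prefix sums.  In
section~\ref{sec:multipoint} we evaluate these sums, and then obtain the
general case by halving slabs.

\section{How to integrate between two lines}
\label{sec:lines}

Write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.
Put $\inv(z):=1/z$ for $z\neq0$, and $\inv(0):=0$; a zeroth power always
equals $1$.  Given two lines $\ell(x)=sx+c$ and $\lambda(x)=tx+d$ and
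two linear functions $p(x,y)$ and $q(x,y)$, define
\begin{equation}
  \label{eq:W}
  \xi:=(d-c)\inv(s-t)
  \qquad\text{and}\qquad
  W(x):=\int_{\xi}^{x}\int_{\ell(u)}^{\lambda(u)}p(u,y)\,q(u,y)\,dy\,du,
\end{equation}
where both integrals are oriented.  If the slopes differ, $\xi$ is the
abscissa at which the lines cross.

\begin{Lemma}
  \label{lem:lines}
  The function $W$ has the following properties.
  \begin{enumerate}[(i)]
  \item For all $a<b$,
    \[
      \iint [a<x<b]\,[\ell(x)<y<\lambda(x)]\;pq\,dx\,dy
      =[\ell(b)<\lambda(b)]\,W(b)-[\ell(a)<\lambda(a)]\,W(a).
    \]
  \item $W(x)$ is the sum of a fixed finite list of terms
    \[
      \alpha(x,\lambda,q)\;\beta(\ell,p)\;\inv(s-t)^k,
      \qquad 0\le k\le 4,
    \]
    where $\alpha$ is a polynomial over $\mathbb{Q}$ in $x$ and the
    coefficients of $\lambda$ and $q$, and $\beta$ is one in the
    coefficients of $\ell$ and $p$.
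  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) The factor $[\ell(x)<\lambda(x)]$ is constant if $s=t$.  Otherwise
  it jumps only at $\xi$, where $W$ vanishes.  Hence
  $[\ell(x)<\lambda(x)]\,W(x)$ is continuous and piecewise polynomial.
  Its derivative at $x\ne\xi$ is
  $[\ell(x)<\lambda(x)]\int_{\ell(x)}^{\lambda(x)}pq\,dy$, and the
  integral of this from $a$ to $b$ is the left-hand side.

  (ii) The inner integral in eq.~\eqref{eq:W} is a fixed polynomial in
  $u$ and the coefficients of $\ell,\lambda,p,q$, of degree at most $3$
  in $u$.  So $W(x)$ is a fixed polynomial in $x$, $\xi$, and those
  coefficients, of degree at most $4$ in $\xi$.  Substitute
  $\xi=(d-c)\inv(s-t)$ and expand into monomials, treating $\inv(s-t)$
  as one more variable.
\end{proof}

\section{How to integrate over a slab}
\label{sec:slab}

From now on we ignore sets of measure zero.  A \emph{piece} is a
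function that is linear on a trapezoid
\[
  \{(x,y): a<x<b,\ \ell^-(x)<y<\ell^+(x)\}
\]
and zero elsewhere; here $a<b$, and $\ell^-$ and $\ell^+$ are lines with
$\ell^-<\ell^+$ on $(a,b)$.  We call $(a,b)$ the \emph{range} of the
piece.  A \emph{family} is a set of pieces with pairwise disjoint
trapezoids, and we identify it with the sum of its pieces.  A piece
lying in a vertical slab $J\times\R$ is \emph{long} if its range is the
whole open interval $J$, and \emph{short} otherwise.

The \emph{prefix problem} of length $m$ is the following: given
$k\in\{0,\dots,4\}$ and a list of pairs of reals
$(s_1,v_1),\dots,(s_m,v_m)$, compute
\begin{equation}
  \label{eq:prefix}
  S_i:=\sum_{j<i}v_j\inv(s_j-s_i)^k
  \qquad\text{for } i=1,\dots,m.
\end{equation}

\begin{Lemma}
  \label{lem:slab}
  Let $F$ and $G$ be families lying in a slab, with $m$ pieces in total,
  and suppose that every piece of $F$ is long.  Then $\iint FG$ can be
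  computed by solving $\O(1)$ prefix problems of length at most $4m$ and
  performing $\O(m\log m)$ further operations.
\end{Lemma}

\begin{proof}
  Sort the trapezoids of $F$ from bottom to top along the midline of the
  slab.  They are disjoint and long, so their order is the same on every
  vertical line in the slab.  Their lower and upper sides therefore form
  a sequence of lines with $\ell_1\le\ell_2\le\cdots$ throughout the
  closed slab.

  Over the range of any piece we have
  \[
    [\ell^-<y<\ell^+]\;=\;[y>\ell^-]-[y>\ell^+]\;=\;[y<\ell^+]-[y<\ell^-].
  \]
  Using the first form for $F$ and the second for $G$, we get, inside
  the slab,
  \[
    F=\sum_j p_j\,[y>\ell_j(x)]
    \qquad\text{and}\qquad
    G=\sum_i q_i\,[a_i<x<b_i]\,[y<\lambda_i(x)],
  \]
  with two terms per piece and with $p_j$ and $q_i$ linear.  Let
  $W_{ij}$ be the function~\eqref{eq:W} for $\ell_j,\lambda_i,p_j,q_i$.
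  Multiplying out and applying Lemma~\ref{lem:lines}(i) to each product
  gives
  \begin{equation}
    \label{eq:slab}
    \iint FG=\sum_i\bigl(\Psi_i(b_i)-\Psi_i(a_i)\bigr),
    \qquad\text{where}\quad
    \Psi_i(x):=\sum_{j:\ \ell_j(x)<\lambda_i(x)}W_{ij}(x).
  \end{equation}

  Call a pair $(i,x)$ with $x\in\{a_i,b_i\}$ a \emph{query}.  As the
  $\ell_j$ are sorted, the sum $\Psi_i(x)$ runs over $j=1,\dots,r$ for
  some $r=r(i,x)\geq 0$, which we find by binary search.  Let $s_j$ and
  $t_i$ be the slopes of $\ell_j$ and $\lambda_i$.  By
  Lemma~\ref{lem:lines}(ii), it remains to compute, for $\O(1)$ choices
  of $\beta$ and $k$, the numbers
  \[
    \sum_{j\le r(i,x)}\beta(\ell_j,p_j)\inv(s_j-t_i)^k
  \]
  for all queries.  To do so, list the pairs $(s_j,\beta(\ell_j,p_j))$
  in order of $j$.  For each query, insert the pair $(t_i,0)$ at a
  position preceded by exactly $r(i,x)$ of the original pairs.  The list
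  has length $2|F|+4|G|\le 4m$, and the required numbers are the
  sums~\eqref{eq:prefix} at the inserted positions.
\end{proof}

\section{Multi-point evaluation of prefix sums}
\label{sec:multipoint}

\subsection{Fast evaluation}

\begin{Lemma}
  \label{lem:prefix}
  A prefix problem of length $m\ge2$ can be solved in $\O(\M(m)\log m)$
  operations.
\end{Lemma}

\begin{proof}
  For $k=0$ the $S_i$ are running sums, so let $k\ge1$.  Append pairs
  $(0,0)$ to make $m$ a power of two.  Let $D(X)$ be the product of
  $X-s$ over the \emph{distinct} values $s$ among $s_1,\dots,s_m$, and
  define the polynomials
  \[
    N_i(X):=D(X)\sum_{j<i}\frac{v_j}{X-s_j}.
  \]

  We first show that $S_i$ can be read off from the remainders of $N_i$
  and $D$ modulo $(X-s_i)^6$.  Since $s_i$ is a simple root of $D$, we
  have $D(s_i+z)=zE(z)$ with $E(0)\ne0$, and
  \[
    \frac{N_i(s_i+z)}{E(z)}=\sum_{j<i}v_j\,\frac{z}{z-(s_j-s_i)}.
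  \]
  As a power series in $z$, the fraction $z/(z-\delta)$ is $1$ if
  $\delta=0$ and $-z/\delta-z^2/\delta^2-\cdots$ otherwise.  In both
  cases its coefficient of $z^k$ is $-\inv(\delta)^k$.  So the
  coefficient of $z^k$ in $N_i(s_i+z)/E(z)$ is $-S_i$.  The two
  remainders determine this numerator and denominator modulo $z^5$, and
  hence yield $S_i$ in $\O(1)$ operations.

  To find the remainders, halve $\{1,\dots,m\}$ repeatedly, forming a
  binary tree of intervals.  For an interval $I$, define the polynomials
  \[
    Q_I:=\prod_{j\in I}(X-s_j)
    \qquad\text{and}\qquad
    A_I:=Q_I\sum_{j\in I}\frac{v_j}{X-s_j}.
  \]
  If $I$ has left half $L$ and right half $R$, then $Q_I=Q_LQ_R$ and
  $A_I=A_LQ_R+A_RQ_L$, so we compute them all going up the tree.  We
  compute $D$ in the same way as the $Q_I$, after sorting to detect
  repeated factors and replacing the repetitions by $1$.

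  Going down the tree, we compute for each $I$, with first element $i$,
  the remainders
  \[
    \bar D:=D\bmod Q_I^6
    \qquad\text{and}\qquad
    \bar N:=N_i\bmod Q_I^6 .
  \]
  At the root they are $D$ and $0$, and at the leaves they are the ones
  we need.  Reducing them modulo $Q_L^6$ gives both remainders for $L$,
  and reducing $\bar D$ modulo $Q_R^6$ gives the first one for $R$.  If
  $r$ is the first element of $R$, then $N_r=N_i+DA_L/Q_L$, so
  \[
    N_r-\Bigl(\bar N+\frac{\bar DA_L}{Q_L}\Bigr)
    =(N_i-\bar N)+\frac{D-\bar D}{Q_L}\,A_L .
  \]
  Both $N_i-\bar N$ and $D-\bar D$ are multiples of $Q_L^6Q_R^6$, so the
  right-hand side is a polynomial divisible by $Q_R^6$.  Thus
  $\bar N+\bar DA_L/Q_L$ is a polynomial, and reducing it modulo $Q_R^6$
  gives the second remainder for $R$.

  At each interval $I$ we perform $\O(1)$ additions, multiplications,
  and divisions of polynomials of degree $\O(|I|)$.  This amounts to
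  $\O(\M(m))$ operations on each of the $\O(\log m)$ levels.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
  Cut each triangle that has no vertical side by the vertical line
  through its vertex of middle abscissa.  This turns $f$ and $g$,
  extended by zero outside $M$, into families of at most $2n$ pieces
  each.  Let $x_0<\dots<x_h$, with $h=\O(n)$, be the endpoints of their
  ranges.

  We compute $\iint FG$ recursively for families $F$ and $G$ in a slab
  $(x_i,x_j)\times\R$, starting with $f$ and $g$ in $(x_0,x_h)\times\R$.
  Separating long pieces from short ones,
  \[
    \iint FG=\iint F_\lng\,G+\iint G_\lng\,F_\sht+\iint F_\sht\,G_\sht .
  \]
  If there are $m$ pieces, the first two terms cost $\O(\M(m)\log n)$
  operations by Lemmas~\ref{lem:slab} and~\ref{lem:prefix}.  If $j=i+1$,
  no piece is short and the third term is zero.  Otherwise we cut the
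  slab and the short pieces at $x=x_{\lfloor(i+j)/2\rfloor}$, and obtain
  the third term by one recursive call on each side.

  There are $\O(n)$ calls on $\O(\log n)$ levels, and the slabs of one
  level are disjoint.  The restriction of an original piece to a slab
  can be short only if an endpoint of its original range lies strictly
  between the walls of that slab.  This happens in at most two slabs of
  a level, so the piece takes part in at most four calls of the next
  level.  Hence the calls of one level receive at most $16n$ pieces
  altogether and cost $\O(\M(n)\log n)$.  The total is
  $\O(\M(n)\log^2 n)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The application to terrain matching given in~\cite{MA11} inherits the
new bound.  A scale $\mu$ and a shift $\nu$ minimize
$\|f-(\mu g+\nu)\|_2$ exactly when they satisfy the normal equations
\[
  \mu\iint_M g^2+\nu\iint_M g=\iint_M fg,
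  \qquad
  \mu\iint_M g+\nu\iint_M 1=\iint_M f .
\]
Theorem~\ref{thm:product} supplies $\iint_M fg$, and the other
coefficients take $\O(n)$ operations.  We conclude:

\begin{Theorem}
  \label{thm:matching}
  For $f$ and $g$ as in Theorem~\ref{thm:product},
  $\O(\M(n)\log^2 n)$ operations suffice to find reals $\mu$ and $\nu$
  that minimize $\|f-(\mu g+\nu)\|_2$.
\end{Theorem}

The only property of a triangulation that we used is that its triangles
have disjoint interiors.  In particular, $f$ and $g$ need not be
continuous or share a domain.  They may also be piecewise polynomial of
any fixed degree $e$: the bound $k\le4$ becomes $k\le 2e+2$, the
exponent $6$ in the proof of Lemma~\ref{lem:prefix} becomes $2e+4$, and
the argument is otherwise the same.

Of the two logarithmic factors that multiply $\M(n)$, one comes from
halving slabs and the other from halving lists.  We do not know whether
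a single recursion can do both.

\end{document}
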